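\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\bar{E}}
\newcommand{\V}{\hat{\omega}_T}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{m_T}
\newcommand{\lo}{\underline{f}}
\newcommand{\up}{\overline{f}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Implies}[2]{$\text{\ref{#1}}\implies\text{\ref{#2}}$}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\orb}{Orb}

\begin{document}

\title[On the continuity of the mean orbital pseudo-metric]{On the continuity of the mean orbital pseudo-metric: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
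\subjclass[2020]{37B05, 37A25}
\keywords{Mean orbital pseudo-metric, ergodic averages, unique ergodicity, $\E$-continuity, mean equicontinuity}

\begin{abstract}
Let $(X,T)$ be a topological dynamical system and let $\E$ be its mean orbital pseudo-metric. Cai, Kwietniak, Li and Pourmand proved that continuity of $\E$ is equivalent to each of eight conditions on empirical measures, generic points and ergodic averages. We give a short proof of their whole theorem. It passes through one further condition: the \emph{lower limit} of the ergodic averages of every continuous function is continuous. A single telescoping inequality shows that the averages then converge, and do so uniformly. The proof uses no ergodic theorem, no ergodic decomposition, no optimal transport and no matching theorem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a non-empty compact space with a metric $d$, and $T\colon X\to X$ is a continuous map, which need not be injective or surjective. We call $(X,T)$ a topological dynamical system. Writing $S_n$ for the set of permutations of $\{0,\dots,n-1\}$, put
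\[
\E_n(x,y)=\min_{\sigma\in S_n}\frac1n\sum_{j=0}^{n-1}d(T^jx,T^{\sigma(j)}y),
\qquad
\E(x,y)=\limsup_{n\to\infty}\E_n(x,y).
\]
The function $\E$ is the \emph{mean orbital pseudo-metric}, due to Zheng and Zheng \cite{ZZ20}. The system is \emph{$\E$-continuous}, or \emph{weakly mean equicontinuous}, if $\E(x,y)\to0$ uniformly as $d(x,y)\to0$. If only the identity permutation is allowed, $\E$ becomes the Besicovitch pseudo-metric $D_B$, and the same requirement defines \emph{mean equicontinuity} \cite{LTY15}.

Zheng and Zheng showed that $\E$-continuity holds exactly when the ergodic averages of each continuous function have a continuous pointwise limit. Cai, Kwietniak, Li and Pourmand \cite[Theorem 4.4]{CKLP22} extended this to a list of nine equivalent conditions, reproduced in Theorem \ref{thm:main} below. The list includes:
\begin{enumerate}[label=(\roman*)]
\item continuous dependence on $x$ of the set $\V(x)$ of measures quasi-generated by $x$;
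\item uniform equicontinuity of the empirical measures;
\item unique ergodicity of all orbit closures, with a continuously varying measure;
\item uniform convergence of ergodic averages.
\end{enumerate}
Parts of the theorem were found independently by Downarowicz and Weiss \cite{DW20} and by Xu and Zheng \cite{XZ21}. Extensions to general amenable groups and to semigroups are due to Fuhrmann, Gr\"oger and Hauser \cite{FGH23} and to Brice\~no and Iommi \cite{BI26}, respectively.

The earlier arguments deal with three separate difficulties. The first is that neither $\E$-continuity nor (i) asserts the convergence of any average. In \cite{CKLP22,XZ21,FGH23} this is overcome with generic points of ergodic measures, and hence with an ergodic theorem. The second is to make the convergence uniform. This is done by ergodic decomposition in \cite{CKLP22,XZ21}, and by an elementary covering argument in \cite{DW20}. The third is to return from measures to permutations. For this, \cite{CKLP22,XZ21} identify $\E_n$ with a Wasserstein distance by the Birkhoff--von Neumann theorem, and then use that this distance metrises the weak$^*$ topology.

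We remove the first two difficulties in one step, which involves no measures. Proposition \ref{prop:key} says that if the lower and upper limits of the ergodic averages of a continuous function are continuous, then the averages converge uniformly. Its hypothesis can be read off directly from $\E$-continuity, and also from (i). For the third difficulty it is enough to count visits to the cells of a fine partition (Lemma \ref{lem:match}). The remaining implications take a few lines each.

The closest earlier argument is that of \cite[Theorem 4.9]{DW20}. Assuming that every point is generic and that its measure varies continuously, Downarowicz and Weiss use compactness to cut orbits into blocks of bounded length, on which the average is close to its limit. We use compactness in the same way. What we add is that the lower limit can take the place of the limit, so that genericity becomes a conclusion. The devices we use are classical. Comparing averages with their lower or upper limit is the idea behind the proofs of Birkhoff's theorem by Kamae \cite{Ka82} and by Katznelson and Weiss \cite{KW82}. Lemma \ref{lem:sums} is a close relative of a lemma of Peres \cite{Pe88}, and we prove it with the trick from Garsia's proof of the maximal ergodic theorem \cite{Ga65}. Partitions with null boundaries are a standard tool in weak convergence \cite{Bi99}.

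As by-products, condition (i) can be weakened to closedness of the graph of $\V$ (Remark \ref{rem:graph}), and the equivalence of mean equicontinuity with its Weyl version gets a direct proof (Corollary \ref{cor:weyl}). We work with a single map, which is the setting of \cite[Theorem 4.4]{CKLP22}, and make no claim about general group actions.

\section{Preliminaries}

Let $C(X)$ be the space of continuous real functions on $X$, with the supremum norm $\|\cdot\|$. For $f\in C(X)$ and $n\ge1$ we write
\[
\Sigma_nf=\sum_{j=0}^{n-1}f\circ T^j,\qquad
A_nf=\frac1n\Sigma_nf,\qquad
\lo=\liminf_{n\to\infty}A_nf,\qquad
\up=\limsup_{n\to\infty}A_nf,
\]
the limits being pointwise. Since $\|(A_nf)\circ T-A_nf\|\le2\|f\|/n$, we have
\begin{equation}\label{eq:inv}
\lo\circ T=\lo.
\end{equation}

The space $\M(X)$ of Borel probability measures on $X$ is compact and metrisable in the weak$^*$ topology. Let $\rho$ be any compatible metric, for instance the Prokhorov metric used in \cite{CKLP22}. Let $\rho_H$ be the corresponding Hausdorff distance between non-empty closed subsets of $\M(X)$. We need the following part of the portmanteau theorem \cite[Theorem 2.1]{Bi99}: if $\nu_k\to\nu$ in $\M(X)$ and $P$ is a Borel set with $\nu(\partial P)=0$, then $\nu_k(P)\to\nu(P)$.

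The \emph{empirical measures} of a point $x$ are $\m(x,n)=\frac1n\sum_{j=0}^{n-1}\delta_{T^jx}$, so that $\int f\dd\m(x,n)=A_nf(x)$. The set $\V(x)$ of their limit points as $n\to\infty$ is non-empty and closed. The estimate preceding \eqref{eq:inv} shows that its members are invariant, and they are carried by the closure of the orbit $\orb(x,T)=\{T^jx:j\ge0\}$. By compactness of $\M(X)$, the limit points of the sequence $(A_nf(x))_n$ are exactly the numbers $\int f\dd\nu$ with $\nu\in\V(x)$. Hence
\begin{equation}\label{eq:min}
\lo(x)=\min_{\nu\in\V(x)}\int f\dd\nu.
\end{equation}
If $\V(x)$ has just one element, we denote it by $\mu(x)$ and call $x$ \emph{generic} for it.

A closed invariant set is \emph{uniquely ergodic} if it carries exactly one invariant probability measure. Suppose that $\overline{\orb(x,T)}$ is uniquely ergodic, with measure $\nu$. Then $\V(x)=\{\nu\}$, so $x$ is generic for $\nu$. Moreover, $\nu$ is ergodic. Indeed, if $T^{-1}B=B$ and $\nu(B)>0$, then $\nu(\,\cdot\cap B)/\nu(B)$ is invariant and carried by the same set, so it equals $\nu$ and $\nu(B)=1$.

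\section{The mean orbital pseudo-metric and ergodic averages}

We start with a bound on ergodic sums.

\begin{lem}\label{lem:sums}
Let $g\in C(X)$. If for every $x\in X$ there is $k\ge1$ with $\Sigma_kg(x)<0$, then there is a constant $C$ such that $\Sigma_ng\le C$ on $X$ for all $n\ge1$.
\end{lem}

\begin{proof}
The open sets $\{\Sigma_kg<0\}$ cover $X$. So for some $N$ the function
\[
u=\min_{1\le k\le N}\Sigma_kg
\]
is negative everywhere. Thus $g+u\circ T\le g=\Sigma_1g$, while for $2\le k\le N$ we have $g+u\circ T\le g+(\Sigma_{k-1}g)\circ T=\Sigma_kg$. Taking the minimum over $k$ gives
\[
g\le u-u\circ T.
\]
This telescopes to $\Sigma_ng\le u-u\circ T^n\le\|u\|$.
\end{proof}

\begin{prop}\label{prop:key}
Let $f\in C(X)$. If $\lo$ and $\up$ are continuous, then $(A_nf)_n$ converges uniformly on $X$.
\end{prop}

\begin{proof}
Fix $\eps>0$ and put $g=f-\lo-\eps\in C(X)$. By \eqref{eq:inv} we have $A_ng=A_nf-\lo-\eps$, so $\liminf_nA_ng=-\eps<0$ at every point. Lemma \ref{lem:sums} gives a constant $C$ with
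\[
A_nf\le\lo+\eps+C/n\qquad\text{for all }n\ge1.
\]
The same argument applies to $-f$, whose averages have the lower limit $-\up$. It gives a constant $C'$ with
\[
A_nf\ge\up-\eps-C'/n\ge\lo-\eps-C'/n\qquad\text{for all }n\ge1.
\]
Therefore $\limsup_n\|A_nf-\lo\|\le\eps$.
\end{proof}

The next lemma produces the permutations in the definition of $\E$.

\begin{lem}\label{lem:match}
Let $x_k,y_k\in X$ and $n_k\ge1$. If $\m(x_k,n_k)$ and $\m(y_k,n_k)$ converge to the same measure $\nu$, then $\E_{n_k}(x_k,y_k)\to0$.
\end{lem}

\begin{proof}
Fix $\eps>0$. Concentric spheres are disjoint, so each point is the centre of an open ball of radius less than $\eps/2$ with $\nu$-null boundary. Cover $X$ by finitely many such balls and remove from each ball the preceding ones. This gives a partition $P_1,\dots,P_s$ of $X$ into Borel sets of diameter at most $\eps$ with $\nu$-null boundaries. Let
\[
p_{k,i}=\min\bigl\{\m(x_k,n_k)(P_i),\ \m(y_k,n_k)(P_i)\bigr\}.
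\]
Before time $n_k$, each of $x_k$ and $y_k$ visits $P_i$ at least $n_kp_{k,i}$ times. For every $i$, pair this many visiting times of $x_k$ with visiting times of $y_k$. Pair the remaining times arbitrarily. The resulting permutation shows that
\[
\E_{n_k}(x_k,y_k)\le\eps+\diam(X)\Bigl(1-\sum_{i=1}^sp_{k,i}\Bigr).
\]
By the portmanteau theorem $p_{k,i}\to\nu(P_i)$, so the right-hand side tends to $\eps$.
\end{proof}

\section{\texorpdfstring{$\E$}{E}-continuity and mean equicontinuity}

Conditions \ref{c1}--\ref{c9} below are those of \cite[Theorem 4.4]{CKLP22}, with the same numbering. Condition \ref{c0} is the one we add.

\begin{thm}\label{thm:main}
For every topological dynamical system $(X,T)$, the conditions below are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)},ref=\textup{(\arabic*)},start=0]
\item\label{c0} For each $f\in C(X)$, the function $\lo$ is continuous.
\item\label{c1} The system is $\E$-continuous.
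\item\label{c2} The map $x\mapsto\V(x)$ is continuous with respect to $d$ and $\rho_H$.
\item\label{c3} The maps $\m(\cdot,n)\colon X\to\M(X)$, $n\ge1$, form a uniformly equicontinuous family.
\item\label{c4} All orbit closures are uniquely ergodic, and $x\mapsto\mu(x)$ is continuous.
\item\label{c5} Each point is generic for an ergodic measure, and $x\mapsto\mu(x)$ is continuous.
\item\label{c6} Each point is generic for an invariant measure, and $x\mapsto\mu(x)$ is continuous.
\item\label{c7} For each $f\in C(X)$, the averages $A_nf$ converge pointwise to some $f^*\in C(X)$.
\item\label{c8} For each $f\in C(X)$ there is $f^*\in C(X)$ such that
\[
\lim_{n-m\to\infty}\frac1{n-m}\sum_{j=m}^{n-1}f(T^jx)=f^*(x)\qquad\text{for all }x\in X.
\]
\item\label{c9} For each $f\in C(X)$, the averages $A_nf$ converge uniformly to some $f^*\in C(X)$.
\end{enumerate}
When they hold, the limit in \ref{c7}--\ref{c9} is $f^*(x)=\int f\dd\mu(x)$.
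\end{thm}

\begin{proof}
We prove \Implies{c0}{c9} and then return to \ref{c0} along two chains:
\begin{gather*}
\text{\ref{c9}}\Rightarrow\text{\ref{c8}}\Rightarrow\text{\ref{c7}}\Rightarrow\text{\ref{c4}}\Rightarrow\text{\ref{c5}}\Rightarrow\text{\ref{c6}}\Rightarrow\text{\ref{c2}}\Rightarrow\text{\ref{c0}},\\
\text{\ref{c9}}\Rightarrow\text{\ref{c3}}\Rightarrow\text{\ref{c1}}\Rightarrow\text{\ref{c0}}.
\end{gather*}

\Implies{c0}{c9}: Condition \ref{c0} for $f$ and $-f$ says that $\lo$ and $\up$ are continuous. Apply Proposition \ref{prop:key}.

\Implies{c9}{c8}: The function $f^*=\lo$ is invariant by \eqref{eq:inv}. Hence the average in \ref{c8}, which is $A_{n-m}f(T^mx)$, differs from $f^*(x)=f^*(T^mx)$ by at most $\|A_{n-m}f-f^*\|$.

\Implies{c8}{c7}: Take $m=0$.

\Implies{c7}{c4}: Let $Y=\overline{\orb(x,T)}$ and let $\nu$ be an invariant probability measure carried by $Y$. Such measures exist, as $\V(x)\neq\emptyset$. For $f\in C(X)$, the continuous invariant function $f^*$ equals $f^*(x)$ throughout $Y$. By bounded convergence,
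\[
\int f\dd\nu=\int A_nf\dd\nu\longrightarrow\int f^*\dd\nu=f^*(x).
\]
This determines $\nu$, so $Y$ is uniquely ergodic and $\int f\dd\mu(x)=f^*(x)$. Since every $f^*$ is continuous, so is $x\mapsto\mu(x)$. We have also obtained the last assertion of the theorem.

\Implies{c4}{c5}: This was shown at the end of Section 2.

\Implies{c5}{c6} is trivial, and \Implies{c6}{c2} holds because $\V(x)=\{\mu(x)\}$.

\Implies{c2}{c0}: The function $\nu\mapsto\int f\dd\nu$ is uniformly continuous on $\M(X)$. Its minimum over a closed set therefore depends $\rho_H$-continuously on that set. Now use \eqref{eq:min}.

\Implies{c9}{c3}: If \ref{c3} fails, then by compactness of $\M(X)$ there are $x_k,y_k,n_k$ such that $d(x_k,y_k)\to0$ while $\m(x_k,n_k)$ and $\m(y_k,n_k)$ have different limits. So $A_{n_k}f(x_k)-A_{n_k}f(y_k)\not\to0$ for some $f\in C(X)$. This is impossible, because a uniformly convergent sequence in $C(X)$ is uniformly equicontinuous.

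\Implies{c3}{c1}: If \ref{c1} fails, there are $\eps>0$ and $x_k,y_k,n_k$ with $d(x_k,y_k)\to0$ and $\E_{n_k}(x_k,y_k)>\eps$. Pass to a subsequence along which $\m(x_k,n_k)$ converges. By \ref{c3}, $\m(y_k,n_k)$ has the same limit, contradicting Lemma \ref{lem:match}.

\Implies{c1}{c0}: Let $f\in C(X)$ and $\eps>0$. As $f$ is bounded and uniformly continuous, there is $L>0$ with $|f(z)-f(z')|\le\eps+L\,d(z,z')$ for all $z,z'\in X$. Permuting the terms of an average does not change it, so
\[
|A_nf(x)-A_nf(y)|\le\eps+L\,\E_n(x,y).
\]
Hence $|\lo(x)-\lo(y)|\le\eps+L\,\E(x,y)$. By \ref{c1}, this is at most $2\eps$ once $d(x,y)$ is small enough.
\end{proof}

\begin{rem}
The estimate in the last step is the easy half of the Kantorovich--Rubinstein duality, and it appears for Lipschitz functions in \cite{FGH23}. The step \Implies{c9}{c8} is the same as in \cite{CKLP22}. Our proof of \Implies{c3}{c1} shows that $\sup_n\E_n(x,y)\to0$ uniformly as $d(x,y)\to0$, which also recovers \cite[Theorem 4.12]{CKLP22}.
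\end{rem}

\begin{rem}\label{rem:graph}
The proof of Lemma \ref{lem:sums} works unchanged for bounded upper semicontinuous $g$. So in Proposition \ref{prop:key} it suffices that $\lo$ and $-\up$ are lower semicontinuous, and lower semicontinuity suffices in \ref{c0}.

It follows that \ref{c2} can be weakened to closedness of the set $\{(x,\nu):\nu\in\V(x)\}$ in $X\times\M(X)$. Indeed, let $x_k\to x$ and choose $\nu_k\in\V(x_k)$ attaining the minimum in \eqref{eq:min}. All limit points of $(\nu_k)$ then lie in $\V(x)$, so $\liminf_k\lo(x_k)\ge\lo(x)$.
\end{rem}

We close with an application of Proposition \ref{prop:key} to a single function. Put
\[
D_W(x,y)=\limsup_{n-m\to\infty}\frac1{n-m}\sum_{j=m}^{n-1}d(T^jx,T^jy).
\]
A system is \emph{Weyl mean equicontinuous} if $D_W(x,y)\to0$ uniformly as $d(x,y)\to0$. Since $D_B\le D_W$, such a system is mean equicontinuous. The converse was asked in \cite{LTY15}, proved for minimal systems in \cite{DG16} and in general in \cite{QZ20}, and reproved in \cite{CKLP22}.

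\begin{cor}\label{cor:weyl}
If $(X,T)$ is mean equicontinuous, then $D_W=D_B$. In particular, $(X,T)$ is Weyl mean equicontinuous.
\end{cor}

\begin{proof}
Consider the function $f=d$ on the system $(X\times X,T\times T)$, so that $\up=D_B$. The triangle inequality gives
\[
|A_nf(x,y)-A_nf(x',y')|\le A_nf(x,x')+A_nf(y,y').
\]
Thus each of $\lo$ and $\up$ changes by at most $D_B(x,x')+D_B(y,y')$ between $(x,y)$ and $(x',y')$, and both are continuous. By Proposition \ref{prop:key}, $A_nf\to D_B$ uniformly. The argument for \Implies{c9}{c8}, applied to this $f$, yields $D_W=D_B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi99} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, New York, 1999.

\bibitem{BI26} R. Brice\~no and G. Iommi, \emph{Continuous pointwise ergodicity for semigroup actions on locally compact spaces}, arXiv:2608.14175.

\bibitem{CKLP22} F. Cai, D. Kwietniak, J. Li and H. Pourmand, \emph{On the properties of the mean orbital pseudo-metric}, J. Differential Equations \textbf{318} (2022), 1--19; arXiv:2303.11487.

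\bibitem{DG16} T. Downarowicz and E. Glasner, \emph{Isomorphic extensions and applications}, Topol. Methods Nonlinear Anal. \textbf{48} (2016), 321--338.

\bibitem{DW20} T. Downarowicz and B. Weiss, \emph{When all points are generic for ergodic measures}, Bull. Pol. Acad. Sci. Math. \textbf{68} (2020), 117--132; arXiv:2101.04967.

\bibitem{FGH23} G. Fuhrmann, M. Gr\"oger and T. Hauser, \emph{On the continuity of F{\o}lner averages}, arXiv:2303.17191.

\bibitem{Ga65} A. M. Garsia, \emph{A simple proof of E. Hopf's maximal ergodic theorem}, J. Math. Mech. \textbf{14} (1965), 381--382.

\bibitem{Ka82} T. Kamae, \emph{A simple proof of the ergodic theorem using nonstandard analysis}, Israel J. Math. \textbf{42} (1982), 284--290.

\bibitem{KW82} Y. Katznelson and B. Weiss, \emph{A simple proof of some ergodic theorems}, Israel J. Math. \textbf{42} (1982), 291--296.

\bibitem{LTY15} J. Li, S. Tu and X. Ye, \emph{Mean equicontinuity and mean sensitivity}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 2587--2612.

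\bibitem{Pe88} Y. Peres, \emph{A combinatorial application of the maximal ergodic theorem}, Bull. London Math. Soc. \textbf{20} (1988), 248--252.

\bibitem{QZ20} J. Qiu and J. Zhao, \emph{A note on mean equicontinuity}, J. Dynam. Differential Equations \textbf{32} (2020), 101--116.

\bibitem{XZ21} L. Xu and L. Zheng, \emph{Weak mean equicontinuity for a countable discrete amenable group action}, arXiv:2101.05935.

\bibitem{ZZ20} L. Zheng and Z. Zheng, \emph{A new metric for statistical properties of long time behaviors}, J. Differential Equations \textbf{269} (2020), 2741--2773.

\end{thebibliography}

\end{document}
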